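\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\reg}{\mathrm{reg}}

\title{\bfseries On the existence of convolution-like operators for Brownian motions on Lipschitz domains and Riemannian manifolds}
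\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On which spaces is the (reflected) Brownian motion a L\'evy process with respect to some generalized convolution? Sousa, Guerra and Yakubovich made this question precise through the notion of Feller-L\'evy trivializable convolution. They showed that none exists on smooth bounded domains or compact manifolds with simple spectrum, and left the noncompact case open.

This paper answers the question for all Lipschitz domains in complete Riemannian manifolds, bounded or not, with no hypothesis on the spectrum. A convolution exists if and only if the space is the quotient of a flat group $\R^d/\Lambda$ by a finite group of orthogonal automorphisms, and every such convolution is an orbit convolution.

In particular, the only manifolds without boundary which admit a convolution are the products of a Euclidean space and a flat torus, and the only Lipschitz domains of $\R^d$ are the chambers of discrete reflection groups.

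\medskip
\noindent\textbf{Keywords:} Convolution-like operator, reflected Brownian motion, product formula, hypergroup property, ultrahyperbolic equation, reflection group.
\end{abstract}

\section{Introduction}

The simplest instance of our subject is classical: \emph{the transition probabilities of the reflected Brownian motion on $[0,\infty)$ have the form
\begin{equation}\label{eq:intro}
p_{t,x}=\gamma_t\diamond\delta_x,\qquad \gamma_{t+s}=\gamma_t\diamond\gamma_s,
\end{equation}
where $\diamond$ is the operation on measures determined by $\delta_x\diamond\delta_y=\frac12(\delta_{|x-y|}+\delta_{x+y})$.} This operation is obtained by folding the addition of $\R$, and folding works in every dimension. If $W\subset\mathrm{O}(d)$ is a finite group and $\Lambda\subset\R^d$ is a $W$-invariant discrete subgroup, then the Brownian motion on $\R^d/(\Lambda\rtimes W)$ satisfies \eqref{eq:intro} for the \emph{orbit convolution}
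\begin{equation}\label{eq:orbit}
\delta_{[u]}\diamond\delta_{[v]}=\frac1{|W|}\sum_{O\in W}\delta_{[u+Ov]} .
\end{equation}
This raises a question: \emph{is there any other domain or manifold whose Brownian motion admits a representation of the form \eqref{eq:intro}?}

In dimension one, convolutions adapted to diffusions are well understood. We refer to the monographs \cite{BH,SGYbook}, to the structure theory of Schwartz \cite{Schwartz} and Zeuner \cite{Zeuner}, and to the study of the hypergroup property by Bakry and Huet \cite{BakryHuet}. The multidimensional problem was formulated by Sousa, Guerra and Yakubovich \cite{SGY}, who introduced Feller-L\'evy trivializable convolutions (FLTCs). Their main result \cite[Theorem 6.9]{SGY} is the closest to ours. It states that there is no FLTC on a compact Riemannian manifold, or on a bounded domain of $\R^d$ ($d\ge2$) with $\mathrm{C}^{2m+2}$ boundary ($m>\frac d2+1$), provided that the spectrum is simple. Multiple eigenvalues and corners are outside its scope, and the extension to unbounded domains and noncompact manifolds is posed there as an open problem. On certain surfaces with cone-like metrics, the same authors \cite{SGYcone} constructed a family of convolutions indexed by the angular frequency. As for the examples, orbit convolutions go back to Jewett \cite{Jewett}, and the trigonometric eigenfunctions of alcoves are studied in \cite{Berard,KP}. A characterization of alcoves among polytopes, by the analyticity of the first Dirichlet eigenfunction, is given in \cite{Rowlett}. We know of no earlier classification of the spaces admitting an FLTC when $d\geq2$.

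Our main result, Theorem \ref{thm:main}, is such a classification. \emph{Let $E$ be the closure of a Lipschitz domain in a complete Riemannian manifold, possibly unbounded and possibly the whole manifold. The reflected Brownian motion on $E$ admits an FLTC if and only if $E$ is isometric to a space $\R^d/(\Lambda\rtimes W)$, and every FLTC is of the form \eqref{eq:orbit}.} This removes the simplicity and compactness hypotheses from the theorem of \cite{SGY}, lowers the boundary regularity to Lipschitz, and identifies all the exceptions.

The proof in \cite{SGY} shows that the eigenfunctions have no common maximizer. That method cannot give our theorem, because the round sphere does have a basis of eigenfunctions with a common maximizer (Remark \ref{rem:sphere}). We work instead with the measures $\delta_x\diamond\delta_y$. A rescaling argument shows that they are asymptotically uniform on finitely many points as $x$ approaches the identity element. An ultrahyperbolic equation turns this asymptotic statement into an exact formula, and the commutativity of $\diamond$ then forces the metric to be flat.

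Section \ref{sec:background} fixes the setting and presents the orbit convolutions. Section \ref{sec:ultra} deals with the ultrahyperbolic equation and Section \ref{sec:blowup} with the rescaling argument. Flatness is established in Section \ref{sec:flat}. In Section \ref{sec:main} we determine the trivializing functions and the boundary, prove the classification, and work out its special cases.

\section{Background}\label{sec:background}

We write $\mathcal M_{\mathbb C}(E)$ for the finite complex Borel measures on $E$, $\mu(f)$ for $\int f\,d\mu$, and $\mathbb B(x;r)$ for open balls. The Gauss kernel on $\R^d$ is $g_t(w)=(4\pi t)^{-d/2}e^{-|w|^2/4t}$. Brownian motions are generated by $\Delta$ rather than $\frac12\Delta$, which has no effect on the existence of a convolution.

\subsection{Feller-L\'evy trivializable convolutions}

\begin{definition}[{\cite[Definition 2.1]{SGY}}]
Let $\{T_t\}$ be a semigroup on $E$ with transition kernel $p_{t,x}$. A bilinear operator $\diamond$ on $\mathcal M_{\mathbb C}(E)$ is an \emph{FLTC} for $\{T_t\}$ if:
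\begin{enumerate}[label=\textbf{\Roman*.},itemsep=1pt]
\item it is weakly continuous and makes $\mathcal M_{\mathbb C}(E)$ a commutative Banach algebra with identity $\delta_a$, for some $a\in E$;
\item the product of two probability measures is a probability measure;
\item for some family $\Theta$ of nonzero bounded Borel functions, $\mu=\mu_1\diamond\mu_2$ holds exactly when $\mu(\vartheta)=\mu_1(\vartheta)\mu_2(\vartheta)$ for all $\vartheta\in\Theta$;
\item \eqref{eq:intro} holds for some family of probability measures $\{\gamma_t\}_{t\ge0}$.
\end{enumerate}
\end{definition}

Given an FLTC, put $\nu_{x,y}=\delta_x\diamond\delta_y$ and $(\T^xf)(y)=\nu_{x,y}(f)=(\T^yf)(x)$. By weak continuity, $\mu\diamond\mu'=\iint\nu_{x,y}\,\mu(dx)\mu'(dy)$. The axioms give $\gamma_t=p_{t,a}$, $T_t1=1$ and, on bounded continuous functions,
\begin{equation}\label{eq:commute}
\T^x\T^y=\T^y\T^x,\qquad \T^xT_t=T_t\T^x,\qquad (\T^xf)(a)=f(x).
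\end{equation}
Condition III implies that a measure is determined by its integrals against $\Theta$.

\subsection{Reflected Brownian motions on Lipschitz domains}\label{sub:setting}

Let $M$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $d\ge1$. Let $\Omega\subset M$ be a nonempty connected open set which, near each boundary point and in some smooth chart, is the region above the graph of a Lipschitz function. (The same then holds in any smooth chart, after a rotation \cite{HMT}.) The case $\Omega=M$ is allowed. The state space is $E=\overline\Omega$, with the Riemannian volume $\m$ and the intrinsic distance $\dist$; it is the metric completion of $\Omega$.

The reflected Brownian motion on $E$ is given by the semigroup $\{T_t\}$ of the Dirichlet form $\int_\Omega|\nabla u|^2d\m$ with domain $H^1(\Omega)$. Flattening the boundary and reflecting turns its heat equation, locally, into a uniformly parabolic equation in divergence form. The De Giorgi--Nash--Moser theory therefore yields the following standard facts (see \cite{Sturm,GSC}).

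\begin{enumerate}[label=\textbf{(H\arabic*)},leftmargin=3em]
\item $T_t$ has a symmetric density $p_t(x,y)$, continuous on $(0,\infty)\times E\times E$. For bounded Borel $f$, the function $T_tf$ is a continuous weak solution of the Neumann heat equation for $t>0$. If $f$ is also continuous, then $T_tf\to f$ locally uniformly as $t\downarrow0$.
\item For each compact $Q\subset E$ there are $c,\eta>0$ such that, for $x,x',y\in Q$, $0<t\le t'\le 2t\le2$ and $\|f\|_\infty\le1$,
\begin{gather}
c^{-1}t^{-d/2}e^{-c\,\dist(x,y)^2/t}\le p_t(x,y)\le c\,t^{-d/2}e^{-\dist(x,y)^2/5t},\label{eq:gauss}\\
|T_tf(x)-T_{t'}f(x')|+t^{d/2}|p_t(x,y)-p_{t'}(x',y)|\le c\Bigl(\frac{\dist(x,x')+\sqrt{t'-t}}{\sqrt t}\Bigr)^{\eta}.\label{eq:holder}
\end{gather}
\end{enumerate}

\subsection{Orbit convolutions: the model examples}

Let $G$ be a discrete group of isometries of $\R^d$ and $X=\R^d/G$. The points with trivial stabilizer project onto a dense open set $X_\reg\subset X$, which is a flat manifold. Shortest paths between points of $X_\reg$ stay in $X_\reg$, so this manifold is connected and its completion is $X$. We write $E\cong X$ when there is a Riemannian isometry of $\Omega$ onto $X_\reg$; it extends to an isometry of $E$ onto $X$. The fixed hyperplanes of the reflections in $G$ are called its \emph{mirrors}. They form a locally finite family.

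For a finite group $W\subset\mathrm O(d)$ and $\xi\in\mathbb C^d$, set
\begin{equation}\label{eq:J}
J_\xi(u)=\frac1{|W|}\sum_{O\in W}e^{i\xi\cdot Ou},\qquad\text{so that}\qquad J_\xi(u)J_\xi(v)=\frac1{|W|}\sum_{O\in W}J_\xi(u+Ov).
\end{equation}

\begin{proposition}\label{prop:suff}
Suppose that $E\cong\R^d/(\Lambda\rtimes W)$, where $W\subset\mathrm O(d)$ is finite and $\Lambda\subset\R^d$ is a $W$-invariant discrete subgroup. Then \eqref{eq:orbit} defines an FLTC for $\{T_t\}$.
\end{proposition}

\begin{proof}
Measures on $E$ correspond to $W$-invariant measures on the abelian group $\R^d/\Lambda$, and \eqref{eq:orbit} corresponds to the group convolution. This gives I and II. By the uniqueness theorem for the Fourier transform, III holds with $\Theta=\{J_\xi:\xi\in\R^d,\ \xi\cdot\Lambda\subset2\pi\mathbb Z\}$.

The space $H^1(\Omega)$ lifts onto the space of $W$-invariant functions in $H^1(\R^d/\Lambda)$. Indeed, even reflection across a mirror preserves $H^1$, and the remaining singular points lie in a locally finite union of affine subspaces of codimension at least $2$, which is removable. Hence $T_t$ is the heat semigroup of $\R^d/\Lambda$ restricted to invariant functions, and IV follows.
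\end{proof}

\begin{example}\label{ex:chamber}
Let $G$ be a discrete group generated by reflections of $\R^d$, possibly trivial. A \emph{chamber} of $G$ is a connected component of the complement of the mirrors. If $\Omega$ is a chamber, then $E\cong\R^d/G$. Moreover $G$ has a special point, that is, a choice of origin for which $G=\Lambda\rtimes W$ \cite[Ch.~V, \S3]{Bourbaki}. So every closed chamber admits an FLTC.
\end{example}

\begin{example}
If $\Lambda=\mathbb Z^2$ and $W$ is generated by the exchange of the two coordinates, the quotient is a flat M\"obius band with geodesic boundary.
\end{example}

\section{Generalized translations and the ultrahyperbolic equation}\label{sec:ultra}

From here until Theorem \ref{thm:main}, $\diamond$ is an FLTC for $\{T_t\}$ with identity $\delta_a$. Condition III will not be used before Section \ref{sec:main}. For $y\in E$, let $N_y(dx,dz)=\m(dx)\,\nu_{x,y}(dz)$. The first lemma is a weak form of the link between convolutions and ultrahyperbolic equations pointed out in \cite[Section 5]{SGY}, together with a finite speed of propagation.

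\begin{lemma}\label{lem:basic}
\textbf{(a)} For $f\in\Cc^\infty(\Omega)$ we have $\Delta\T^yf=\T^y\Delta f$ in the sense of distributions on $\Omega$. Consequently $\T^yf$ is smooth in $\Omega$, and
\begin{equation}\label{eq:ultra}
\int(\Delta_x-\Delta_z)\Phi\,dN_y=0\qquad\text{for all }\Phi\in\Cc^\infty(\Omega\times\Omega).
\end{equation}
\textbf{(b)} There is a constant $L$ such that $\dist(y,z)\le L\,\dist(a,x)$ whenever $\dist(a,x)\le1$ and $z\in\supp\nu_{x,y}$.
\end{lemma}

\begin{proof}
\textbf{(a)} For $f\in\Cc^\infty(\Omega)$, the quotient $t^{-1}(T_tf-f)=t^{-1}\int_0^tT_s\Delta f\,ds$ tends to $\Delta f$ in $L^1$, and also pointwise and boundedly. For $h\in\Cc^\infty(\Omega)$, \eqref{eq:commute} and the symmetry of $T_t$ give
\[
\int h\,\T^y(T_tf-f)\,d\m=\int(T_th-h)\,\T^yf\,d\m .
\]
Dividing by $t$ and letting $t\downarrow0$ proves the first claim. Thus $\Delta^k\T^yf$ is bounded for all $k$, and $\T^yf$ is smooth by elliptic regularity. Equation \eqref{eq:ultra} holds for $\Phi=h\otimes f$, and hence for all $\Phi$ by density.

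\textbf{(b)} Let $0<\delta<\min\{1,\dist(y,z)\}$, and let $f\ge0$ be continuous and supported in $\mathbb B(z;\delta)$, with $f(z)>0$. Then $\T^yf$ is bounded below by a positive constant near $x$. Also $T_tf(y)=\int p_t(a,\cdot)\,\T^yf\,d\m$ by \eqref{eq:commute}. Apply the upper bound in \eqref{eq:gauss} to the left side and the lower bound to the right side, and let $t\downarrow0$. We obtain $(\dist(y,z)-\delta)^2\le5c\,(\dist(a,x)+\delta)^2$, where $c$ is the constant for the closure of $\mathbb B(a;2)$. Now let $\delta\downarrow0$.
\end{proof}

Fix a nonempty open convex cone $\Gamma\subset T_aM$ and $r_0>0$ such that $\exp_a$ is a diffeomorphism on $\mathbb B(0;2r_0)$ and maps $\Gamma_{r_0}$ into $\Omega$, where $\Gamma_r:=\Gamma\cap\mathbb B(0;r)$. This is possible because the boundary is Lipschitz. For $y\in\Omega$ choose $r(y)\le r_0$, locally bounded away from $0$, such that $\exp_y$ maps $\mathbb B(0;r(y))$ diffeomorphically into $\Omega$.

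The next proposition says that if $N_y$ is infinitesimally a finite sum of isometries at $(a,y)$, then it is exactly such a sum nearby. It is a version, for measures, of the classical transport of singularities along a characteristic hypersurface \cite[Ch.~VI]{CH}. Here the hypersurface is the cone $\{\dist(a,x)=\dist(y,z)\}$.

\begin{proposition}\label{prop:transport}
Let $y\in\Omega$. Suppose there are linear isometries $O_1,\dots,O_n:T_aM\to T_yM$ and a sequence $\eps_k\downarrow0$ such that
\begin{equation}\label{eq:tangent}
\eps_k^{-d}\int\Psi\Bigl(\frac{\exp_a^{-1}x}{\eps_k},\frac{\exp_y^{-1}z}{\eps_k}\Bigr)N_y(dx,dz)\longrightarrow\frac1n\sum_{i=1}^n\int_\Gamma\Psi(v,O_iv)\,dv
\end{equation}
for all $\Psi\in\Cc(\Gamma\times T_yM)$. Then each map $\phi_i=\exp_y\circ\,O_i\circ\exp_a^{-1}$ is a Riemannian isometry on $\exp_a(\Gamma_{r(y)})$, and $\nu_{x,y}=\frac1n\sum_i\delta_{\phi_i(x)}$ for all $x$ in this set.
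\end{proposition}

\begin{proof}
Use polar coordinates $x=\exp_a(r\omega)$ and $z=\exp_y(s\sigma)$, and write $\m(dx)=A^2\,dr\,d\omega$ and $\m(dz)=B^2\,ds\,d\sigma$. Then $A$ is $r^{(d-1)/2}$ times a smooth positive function of $r\omega$ which equals $1$ at the origin, and
\begin{equation}\label{eq:polar}
\Delta_x\Bigl(\frac FA\Bigr)=\frac{\partial_r^2F}{A}-\frac{\partial_r^2A}{A^2}F+\Delta_{S_r}\Bigl(\frac FA\Bigr),
\end{equation}
where $\Delta_{S_r}$ is the Laplacian of the geodesic sphere. The same holds for $B$ and $\Delta_z$.

Fix a smooth function $\chi(\omega,\sigma)$ vanishing for $\omega$ outside a compact subset of $\Gamma$. Fix also $\beta\in\Cc^\infty(0,r(y))$, and $H\in\Cc^\infty(-1,1)$ with $H(t)=t$ near $0$. For $0<\kappa<\min\supp\beta$ and small $\eps=\eps_k$, define
\[
\zeta(r)=\int_0^r\bigl[\beta(t)-\eps^{-1}\beta(t/\eps)\bigr]dt,\qquad
\Phi=\frac{\chi}{AB}\;\zeta\Bigl(\frac{r+s}2\Bigr)\,\kappa\eps\,H\Bigl(\frac{r-s}{\kappa\eps}\Bigr).
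\]
Then $\zeta$ is bounded independently of $\eps$, and $\Phi\in\Cc^\infty(\Omega\times\Omega)$. On the support of $\Phi$ we have $\frac13\le s/r\le3$ and $r\ge c_0\eps$, where $c_0=\frac12\min\supp\beta$. By \eqref{eq:polar},
\[
(\Delta_x-\Delta_z)\Phi=\frac{2\chi}{AB}\,\zeta'\Bigl(\frac{r+s}2\Bigr)H'\Bigl(\frac{r-s}{\kappa\eps}\Bigr)+O(\kappa\eps\,r^{-d-1}),
\]
with a constant independent of $\kappa$ and $\eps$. The first marginal of $N_y$ is $\m$, so the integral of the remainder is $O(\kappa\eps\int_{c_0\eps}^\infty r^{-2}dr)=O(\kappa)$. Therefore \eqref{eq:ultra} gives
\[
\int\frac{\chi}{AB}\,\beta\Bigl(\frac{r+s}2\Bigr)H'\Bigl(\frac{r-s}{\kappa\eps}\Bigr)dN_y
=\int\frac{\chi}{\eps AB}\,\beta\Bigl(\frac{r+s}{2\eps}\Bigr)H'\Bigl(\frac{r-s}{\kappa\eps}\Bigr)dN_y+O(\kappa).
\]
Let $k\to\infty$, using dominated convergence on the left and \eqref{eq:tangent} on the right. Then let $\kappa\downarrow0$. The result is
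\[
\int_{\{r=s\}}\frac{\chi\,\beta(r)}{AB}\,dN_y=\frac1n\sum_i\iint\chi(\omega,O_i\omega)\beta(r)\,dr\,d\omega .
\]
Since $\chi$ and $\beta$ are arbitrary, over the set $x\in\exp_a(\Gamma_{r(y)})$ we have
\begin{equation}\label{eq:lower}
N_y\ \ge\ \frac1n\sum_i\frac{B(\phi_i(x))}{A(x)}\,\m(dx)\,\delta_{\phi_i(x)}(dz).
\end{equation}

Next let $f\in\mathrm C^\infty(\Omega)$ be real and put $\psi(x,z)=f(\phi_i(x))-f(z)$. Apply \eqref{eq:ultra} to $\varphi\,\delta^2H(\psi/\delta)^2$, where $\varphi\in\Cc^\infty(\exp_a(\Gamma_{r(y)})\times\Omega)$, and let $\delta\downarrow0$. By dominated convergence,
\[
\int_{\{\psi=0\}}\varphi\,\bigl(|\nabla_x\psi|^2-|\nabla_z\psi|^2\bigr)\,dN_y=0 .
\]
So the expression in parentheses vanishes $N_y$-a.e.\ on $\{\psi=0\}$, a set which contains the graph of $\phi_i$. By \eqref{eq:lower}, $|\nabla(f\circ\phi_i)|=|\nabla f|\circ\phi_i$ almost everywhere, and hence everywhere. As $f$ is arbitrary, $\phi_i$ is an isometry.

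It follows that $B\circ\phi_i=A$. Now \eqref{eq:lower} reads $\nu_{x,y}\ge\frac1n\sum_i\delta_{\phi_i(x)}$ for a.e.\ $x$. Both sides are probability measures which depend continuously on $x$, so they are equal for every $x$.
\end{proof}

\section{The convolution near its identity element}\label{sec:blowup}

The goal of this section is to verify hypothesis \eqref{eq:tangent}.

\subsection{Rescaling limits}

Let $q\in E$ and $\eps_k\downarrow0$, and identify $T_qM$ isometrically with $\R^d$. If $q\in\Omega$, put $E_q=\R^d$ and $j_k^q(w)=\exp_q(\eps_kw)$. If $q\in\partial\Omega$, choose the identification so that $\exp_q^{-1}(E)$ is $\{w_d\ge h(w')\}$ near $0$, with $h$ Lipschitz. Along a subsequence, $h_k=\eps_k^{-1}h(\eps_k\,\cdot)$ converges locally uniformly to a Lipschitz function $h_\infty$. In this case put
\[
E_q=\{w_d\ge h_\infty(w')\},\qquad j_k^q(w)=\exp_q\bigl(\eps_k\,(w',\,w_d-h_\infty(w')+h_k(w'))\bigr).
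\]
In both cases $j_k^q$ identifies larger and larger bounded parts of $E_q$ with neighbourhoods of $q$ in $E$. Under this identification, the density of $\eps_k^{-d}\m$ tends to $1$ locally uniformly. The interior $\Omega_q$ of $E_q$ is homeomorphic to $\R^d$, and $\Gamma\subset\Omega_a$.

\begin{lemma}\label{lem:limits}
Let $b\in E$. Every sequence $\eps_k\downarrow0$ has a subsequence along which, for $q\in\{a,b\}$, the limits
\[
p^q_t(w,w')=\lim\eps_k^d\,p_{\eps_k^2t}(j_k^qw,j_k^qw'),\qquad
\nu^q_{v,w}=\lim\,(j_k^q)^{-1}_*\,\nu_{j_k^av,\,j_k^qw}\quad\text{(weakly)}
\]
exist locally uniformly in $t>0$, $v\in E_a$ and $w,w'\in E_q$. They have the following properties.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item $p_t^q$ is the kernel of a symmetric conservative semigroup $T_t^q$ which solves the Neumann heat equation on $E_q$ weakly. The bounds \eqref{eq:gauss}--\eqref{eq:holder} hold for all $t>0$ and all points, with other constants and the Euclidean distance. If $E_q$ is $\R^d$ or a half-space, then $p_t^q$ is the Gauss kernel or the reflected Gauss kernel, respectively.
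\item $\nu^q_{v,w}$ is a probability measure, weakly continuous in $(v,w)$ and carried by $\{z:|z-w|\le L|v|\}$ for some constant $L$.
\item The operators $(S^q_vf)(w)=\nu^q_{v,w}(f)$ and $(K^qf)(v)=\nu^q_{v,0}(f)$ satisfy
\[
S_v^qT_t^q=T_t^qS_v^q,\qquad K^qT_t^q=T_t^aK^q,\qquad K^qS_v^q=S_v^aK^q,\qquad (S_v^af)(0)=f(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in (H2) are invariant under the rescaling, so the Arzel\`a--Ascoli theorem gives $p^q_t$. By (H1), the mass of $p_{\eps_k^2t}(j_k^qw,\cdot)$ outside a fixed compact neighbourhood of $q$ tends to $0$. Together with \eqref{eq:gauss}, this shows that no mass is lost in the limit, which gives conservativeness and the semigroup law. The weak form of the heat equation passes to the limit because the rescaled gradients are locally bounded in $L^2$, by Caccioppoli's inequality. The last claim in (a) follows from the uniqueness of bounded solutions of the heat equation on $\R^d$, after even reflection in the case of a half-space.

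By Lemma \ref{lem:basic}(b), the rescaled measures are carried by sets $\{|z-w|\le L|v|\}$, after a change of the constant $L$. Let $f\in\Cc(E_q)$ and $f_k=f\circ(j_k^q)^{-1}$. For fixed $s>0$, the function
\[
\nu_{x,y}(T_{\eps_k^2s}f_k)=(T_{\eps_k^2s}\T^yf_k)(x)=(T_{\eps_k^2s}\T^xf_k)(y),\qquad x=j_k^av,\ \ y=j_k^qw,
\]
is locally equicontinuous in $(v,w)$ by \eqref{eq:holder}. By the tightness just noted, it differs from $\nu_{x,y}(f_k)$ by a locally uniformly small amount when $s$ is small and $k$ is large. A diagonal argument over a countable dense set of functions $f$ gives the limits $\nu^q_{v,w}$ and (b). The identities in (c) are the limits of \eqref{eq:commute}. The passage to the limit is justified by locally uniform convergence and tightness.
\end{proof}

The axioms of an FLTC do not provide an involution, so the translations $\T^x$ are not known to be normal operators. The next result shows that their limits are.

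\begin{proposition}\label{prop:normal}
For each $v\in E_a$, the operator $S_v^q$ extends to a normal contraction of $L^2(E_q)$.
\end{proposition}

\begin{proof}
Call a point \emph{deep} if it belongs to $E_q+Re_d$, where $R$ is a large constant which may be increased finitely many times. If $E_q=\R^d$, every point is deep.

We first show that $S^q_v$ acts as an ordinary convolution at deep points. As in Lemma \ref{lem:basic}(a), the measure $N(dw,dz)=dw\,\nu^q_{v,w}(dz)$ satisfies $(\Delta_w-\Delta_z)N=0$ in $\Omega_q\times\Omega_q$. For $\varphi\in\Cc^\infty(\mathbb B(0;1))$ and deep $u$, let
\[
F(u,\xi)=\int\varphi\Bigl(\frac{w+z}2-u\Bigr)e^{i\xi\cdot(z-w)}N(dw,dz).
\]
The equation for $N$ gives $\xi\cdot\nabla_uF=0$. Since $|z-w|\le L|v|$ on $\supp N$, the function $F$ is entire in $\xi$, and it is Lipschitz in $\xi\in\R^d$ uniformly in $u$. There is a nonempty open cone of vectors $\xi$ such that the ray in direction $\xi$ from a deep point remains deep. For such $\xi$, for deep $u,u'$ and for large $s$, put $\xi_s=\xi+(u-u')/s$. Then $u+s\xi=u'+s\xi_s$, so
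\[
F(u,\xi)=F(u+s\xi,\xi)=F(u'+s\xi_s,\xi_s)+O(1/s)=F(u',\xi_s)+O(1/s).
\]
Hence $F(u,\xi)=F(u',\xi)$ on the cone, and then for all $\xi$ by analyticity. In the deep region, $N$ is therefore the product of Lebesgue measure in $\frac12(w+z)$ and a fixed measure $\mu$ in $z-w$. By continuity, $\nu^q_{v,w}=\delta_w*\mu$ for all deep $w$.

The measure $\int\nu^q_{v,w}\,dw$ has uniformly bounded mass on unit balls. It is $T_t^q$-invariant because $S_v^q$ commutes with $T_t^q$. So it has a bounded density which is harmonic in $\Omega_q$. This density equals $1$ at deep points, and hence everywhere. By Jensen's inequality, $S_v^q$ is a contraction of $L^2(E_q)$.

At deep points the adjoint $(S^q_v)^*$ also acts as a convolution. Thus the commutator $Z=[S_v^q,(S_v^q)^*]$ maps every $f\in L^2(E_q)$ to a function vanishing at deep points. Since $Z$ commutes with $T_t^q$, the function $T_t^qZf=ZT_t^qf$ vanishes at deep points too. It solves the heat equation, so it is real-analytic in $\Omega_q$ and must vanish identically. Letting $t\downarrow0$ gives $Z=0$.
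\end{proof}

\subsection{The limit of the translations}

We shall use the Fuglede--Putnam theorem \cite[Theorem 12.16]{Rudin}: if $S,S'$ are bounded normal operators, $K$ is bounded and $SK=KS'$, then $S^*K=KS'^*$. The last step of the following proof adapts two familiar facts: a Markov operator which is an $L^2$ isometry is induced by a point map, and a map commuting with the Laplacians is a Riemannian submersion \cite{Watson}.

\begin{proposition}\label{prop:blowup}
There is an integer $n\geq1$ such that, for every $y\in\Omega$, \eqref{eq:tangent} holds for some sequence $\eps_k\downarrow0$ and some linear isometries $O_1,\dots,O_n$ for which the sets $O_i\Gamma$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:limits} with $b=y$. Write $K=K^y$, $\mu_v=\nu^y_{v,0}$ and $e_t=p_t^a(0,\cdot)$. Evaluating $T_t^aK=KT_t^y$ at $v=0$ gives the identity of measures
\begin{equation}\label{eq:mean}
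\int_{E_a}e_t(v)\,\mu_v\,dv=g_t(w)\,dw .
\end{equation}
Divide by $g_t(0)$ and let $t\to\infty$. The Gaussian lower bound for $e_t$ shows that $\int\mu_v\,dv\le c\,dw$ for some $c$. Hence $K:L^2(\R^d)\to L^2(E_a)$ is bounded, and $K^*e_t=g_t$.

\emph{Step 1: choice of the sequence.} The positive measures $(Kg_s)(v)\,dv$ have mass at most $c$, and $\int e_t\,Kg_s\,dv=g_{t+s}(0)$. A vague limit point $\rho$ as $s\downarrow0$ therefore satisfies $\rho(e_t)=g_t(0)$ for all $t>0$. As $t\downarrow0$, the ratio $e_t(v)/g_t(0)$ is uniformly bounded and tends to $0$ for $v\ne0$. It follows that $\theta:=\rho(\{0\})$ is positive and that $e_t(0)/g_t(0)\to1/\theta$.

Replace $\eps_k$ by $\eps_{l_k}/k$, where $l_k$ grows sufficiently fast. Then $\eps_k^d\,p_{\eps_k^2t}(a,a)\to g_t(0)/\theta$ for every $t>0$. This property does not involve $y$. We fix this sequence and this $\theta$ and, for each $y\in\Omega$, form the limits anew along a subsequence. Everything said before Step 1 remains valid, and now
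\[
e_t(0)=g_t(0)/\theta\qquad\text{for all }t>0.
\]

\emph{Step 2: $KK^*=\theta I$.} By \eqref{eq:gauss}--\eqref{eq:holder}, $e_t(v)/g_t(0)\to1/\theta$ pointwise and boundedly as $t\to\infty$. So \eqref{eq:mean} yields
\begin{equation}\label{eq:marginal}
\int_{E_a}\mu_v\,dv=\theta\,dw,
\end{equation}
and therefore $0\le KK^*\le\theta I$. On the other hand,
\[
\langle KK^*e_t,e_t\rangle=\|g_t\|_2^2=g_{2t}(0)=\theta\,e_{2t}(0)=\theta\|e_t\|_2^2 .
\]
Thus $KK^*e_t=\theta e_t$. By Lemma \ref{lem:limits}(c), Proposition \ref{prop:normal} and the Fuglede--Putnam theorem, $KK^*$ commutes with every $(S_v^a)^*$. Moreover $(S_v^a)^*e_t=p_t^a(v,\cdot)$, because $(T_t^aS_v^af)(0)=(T_t^af)(v)$. The functions $p_t^a(v,\cdot)$, with $t>0$ and $v\in E_a$, span a dense subspace of $L^2(E_a)$. Hence $KK^*=\theta I$.

\emph{Step 3: identification of $\mu_v$.} Let $\mathcal U=\theta^{-1}K^*$ and let $f\in\Cc^\infty(\Omega_a)$ be real. Since $\mathcal UT_t^a=T_t^y\,\mathcal U$, the function $\mathcal Uf$ belongs to the domain of every power of $\Delta$ on $\R^d$. So it is smooth, and $\Delta\,\mathcal Uf=\mathcal U\Delta f$. By \eqref{eq:marginal} and Step 2,
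\[
\iint|f(v)-\mathcal Uf(w)|^2\mu_v(dw)\,dv=\|f\|_2^2-2\langle f,K\mathcal Uf\rangle+\theta\|\mathcal Uf\|_2^2=0 .
\]
By continuity,
\begin{equation}\label{eq:det}
\mathcal Uf(w)=f(v)\qquad\text{whenever }v\in\Omega_a\text{ and }w\in\supp\mu_v .
\end{equation}
The points $w$ occurring here are dense in $\R^d$, by \eqref{eq:marginal}.

Let $\mathcal V$ be the open set of those $w$ for which $\mathcal Uf(w)\ne0$ for some $f$. Given such $w$ and $f$, approximate $w$ by points $w_j\in\supp\mu_{v_j}$. Then $v_j\in\supp f$ for large $j$, so a subsequence converges to some point $F(w)\in\Omega_a$. By \eqref{eq:det}, $\mathcal Uh(w)=h(F(w))$ for \emph{all} $h\in\Cc^\infty(\Omega_a)$, which determines $F(w)$ uniquely. Also $|w|\le L|F(w)|$, and $\supp\mu_v\subset F^{-1}(v)$ for $v\in\Omega_a$.

Taking for $h$ cutoff functions and truncated coordinates, we see that $F:\mathcal V\to\Omega_a$ is continuous and then smooth. The identity $\Delta(h\circ F)=(\Delta h)\circ F$ gives $dF\,dF^{\mathsf T}=I$, so $F$ is a local isometry. It is also proper. Indeed, for compact $Q\subset\Omega_a$ the set $F^{-1}(Q)$ is bounded, and it is closed in $\R^d$ because $\mathcal Uh=1$ on it when $h=1$ on $Q$.

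Thus $F$ is a finite covering of the simply connected set $\Omega_a$. Its inverse branches $O_1,\dots,O_n$ are restrictions of Euclidean motions and have disjoint images. They are linear, since $|O_iv|\le L|v|$. Finally, \eqref{eq:marginal} shows that $\mu_v(\{O_iv\})=\theta$ for a.e.\ $v\in\Omega_a$. So $n=1/\theta$ and $\mu_v=\frac1n\sum_i\delta_{O_iv}$. This gives \eqref{eq:tangent}, because the convergence in Lemma \ref{lem:limits} is locally uniform.
\end{proof}

\section{A necessary condition: flatness}\label{sec:flat}

Propositions \ref{prop:transport} and \ref{prop:blowup} provide, for each $y\in\Omega$, distinct linear isometries $O_i(y):T_aM\to T_yM$ such that
\begin{equation}\label{eq:local}
\nu_{\exp_av,\,y}=\frac1n\sum_{i=1}^n\delta_{\psi_i^v(y)},\qquad \psi_i^v(y):=\exp_y(O_i(y)v),\qquad v\in\Gamma_{r(y)} .
\end{equation}
We now exploit the commutativity and associativity of $\diamond$. We repeatedly use the fact that finitely many distinct linear maps take distinct values at a generic vector of any open set.

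\begin{proposition}\label{prop:flat}
The manifold $\Omega$ is flat. For some $r_1>0$, the map $\exp_a$ is a Riemannian isometry on $U:=\Gamma_{r_1}\subset\R^d$. If $U$ is identified with its image, there is a finite group $W\subset\mathrm O(d)$ such that
\begin{equation}\label{eq:localW}
\nu_{v,u}=\frac1{|W|}\sum_{O\in W}\delta_{u+Ov}
\end{equation}
for $u\in U$ and all sufficiently small $v\in U$, locally uniformly in $u$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:local} is weakly continuous in $y$ and determines the set $\{O_i(y)\}$. So near any $y_0\in\Omega$ the $O_i(y)$ can be labelled continuously. Fix a small $v\in\Gamma$. The points $\psi_i^v(y_0)$ are distinct. If $f\in\Cc^\infty(\Omega)$ is supported close to $\psi_i^v(y_0)$, then $\T^{\exp_av}f=\frac1nf\circ\psi_i^v$ near $y_0$. By Lemma \ref{lem:basic}(a), $\psi_i^v$ is smooth. Since $\Gamma$ spans $T_aM$, the vector fields $X_i^v(y)=O_i(y)v$ are smooth for all $v\in T_aM$.

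Fix $y$, and choose $v,v'\in\Gamma$ such that the $n^2$ vectors $X_i^v(y)+X_j^{v'}(y)$ are distinct. Such pairs are dense in $\Gamma\times\Gamma$. For small $s>0$, the operators $\T^{\exp_a(sv)}$ and $\T^{\exp_a(sv')}$ commute, so
\[
\sum_{i,j}\delta_{\psi_i^{sv}(\psi_j^{sv'}(y))}=\sum_{i,j}\delta_{\psi_j^{sv'}(\psi_i^{sv}(y))}.
\]
On both sides the point with indices $(i,j)$ is, in coordinates, $y+s(X_i^v+X_j^{v'})(y)+O(s^2)$. Hence the atoms with equal indices coincide. Comparing their terms of order $s^2$ gives $[X_i^v,X_j^{v'}](y)=0$. By bilinearity this holds for all $v,v'$.

In particular $X_1^{e_1},\dots,X_1^{e_d}$ is a commuting orthonormal frame, so the metric is flat. Every $X_j^v$ commutes with this frame and is therefore parallel.

Fix $y\in\Omega$ and let $r_1=r(y)$. Both $\exp_y$ and the map $\phi_1$ of Proposition \ref{prop:transport} are isometries, so $\exp_a$ is an isometry on $U$. In the coordinates of $U$, the parallel set $\{O_i(u)\}$ is a constant set $W\subset\mathrm O(d)$, and \eqref{eq:local} becomes \eqref{eq:localW}.

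It remains to see that $W$ is a group. Take $u\in U$, a small $v'\in\Gamma$, and a much smaller $v\in\Gamma$. The identity $(\delta_v\diamond\delta_{v'})\diamond\delta_u=\delta_v\diamond(\delta_{v'}\diamond\delta_u)$ reads
\[
\sum_{O,O'\in W}\delta_{u+O'(v'+Ov)}=\sum_{O,O'\in W}\delta_{u+O'v'+Ov}.
\]
The points $u+O'v'$ are distinct. Comparing the atoms near each of them gives $O'Wv=Wv$, and so $O'W=W$. A nonempty finite subset of $\mathrm O(d)$ which is closed under products is a group.
\end{proof}

\section{Existence and nonexistence theorems}\label{sec:main}

\subsection{Trivializing functions and the shape of the boundary}

For $\vartheta\in\Theta$ we have $T_t\vartheta=\gamma_t(\vartheta)\vartheta$, and $t\mapsto\gamma_t(\vartheta)$ is multiplicative. It therefore vanishes for all $t>0$ or for none. We discard the functions for which it vanishes. The remaining ones still determine measures: if $\mu$ annihilates them, then $\mu\diamond\gamma_t=0$ for $t>0$ by III, and so $\mu=0$.

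As in \cite[Proposition 3.1]{SGY}, each remaining $\vartheta$ is continuous, satisfies $\vartheta(a)=1$, and has $T_t\vartheta=e^{-\lambda t}\vartheta$ for some $\lambda\in\mathbb C$. So $\vartheta$ is a weak Neumann solution of $-\Delta\vartheta=\lambda\vartheta$. In particular it is real-analytic in the Euclidean charts of $\Omega$. The next proof uses the standard description of the joint eigenfunctions of invariant differential operators (cf.\ \cite{Steinberg}).

\begin{proposition}\label{prop:char}
Every $\vartheta\in\Theta$ coincides on $U$ with $J_\xi$ for some $\xi\in\mathbb C^d$.
\end{proposition}

\begin{proof}
Choose $u_0\in U$ with $\vartheta(u_0)\ne0$. The function
\[
f(v)=\frac1{|W|\,\vartheta(u_0)}\sum_{O\in W}\vartheta(u_0+Ov)
\]
is real-analytic and $W$-invariant near $0$, and $f(0)=1$. By \eqref{eq:localW} it equals $\vartheta(v)$ for small $v\in U$. Hence $f(u)f(v)=|W|^{-1}\sum_Of(u+Ov)$ on a nonempty open set of small pairs $(u,v)$, and by analyticity for all small pairs.

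Let $P$ be a $W$-invariant polynomial. Applying $P(\partial_v)$ at $v=0$ gives $P(\partial)f=c(P)f$, where $c(P)=P(\partial)f(0)$. Thus $c$ is a unital homomorphism from the invariant polynomials to $\mathbb C$. The polynomial ring is integral over its invariants, so there is $\xi\in\mathbb C^d$ with $c(P)=P(i\xi)$ for all invariant $P$. Therefore $P(\partial)(f-J_\xi)(0)=0$ for invariant $P$. Since $f-J_\xi$ is invariant, averaging over $W$ extends this to all polynomials $P$. So $f=J_\xi$ near $0$, and $\vartheta=J_\xi$ on the connected set $U$.
\end{proof}

Let $\Xi$ be the set of all $\xi$ arising in this way, and write $\vartheta_\xi$ for the corresponding element of $\Theta$. Let $G$ be the group of Euclidean motions $\tau$ such that $J_\xi\circ\tau=J_\xi$ for all $\xi\in\Xi$. It contains $W$. Since $\Theta$ separates the points of $U$, an element of $G$ close to the identity fixes an open subset of $U$ and so is the identity. Thus $G$ is discrete. Put $X=\R^d/G$.

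Let $D$ be the developing map of the flat manifold $\Omega$, that is, the multivalued continuation of the chart $U$ by local isometries into $\R^d$. By analytic continuation, $\vartheta_\xi=J_\xi\circ D$ for every branch of $D$. So any two branches differ by an element of $G$, and $D$ induces a $1$-Lipschitz map $\Omega\to X$. This map extends to the completion, giving
\begin{equation}\label{eq:Dbar}
\overline D:E\longrightarrow X,\qquad \vartheta_\xi=J_\xi\circ\overline D,\qquad \overline D(a)=[0].
\end{equation}
The map $\overline D$ is injective because $\Theta$ separates points. Since the branches of $D$ are local diffeomorphisms, injectivity forces $\overline D(\Omega)\subset X_\reg$.

\begin{proposition}\label{prop:boundary}
The map $\overline D$ sends $\partial\Omega$ into the image of the mirrors of $G$.
\end{proposition}

\begin{proof}
Take a small neighbourhood $\mathcal N\subset M$ of a boundary point such that $\Omega\cap\mathcal N$ is a simply connected Lipschitz domain, and take a branch of $D$ there. Since $dD$ is parallel, all derivatives of $D$ are bounded. By Stein's extension theorem for Lipschitz domains \cite[Ch.~VI, Theorem 5]{Stein}, $D$ extends smoothly to $\mathcal N$. After shrinking $\mathcal N$ we may use $D$ as a chart. In this chart the metric of $E\cap\mathcal N$ is Euclidean and $\vartheta_\xi=J_\xi$. By \eqref{eq:J} and III, formula \eqref{eq:localW} holds whenever $v\in U$ and the points $u$ and $u+Ov$ ($O\in W$) lie in $E\cap\mathcal N$.

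\emph{Step 1: there are finitely many normals.} Let $b\in\partial\Omega\cap\mathcal N$ be a point where the boundary is differentiable, with inner unit normal $\n$. Let $w\mapsto w^*$ be the reflection in $\n^\perp$. In Lemma \ref{lem:limits}, $E_b$ is the half-space $\{w\cdot\n\ge0\}$, and
\[
\nu^b_{v,w}=\frac1{|W|}\sum_{O\in W}\delta_{w+Ov}\qquad\text{for }v\in\Gamma,\ \ w\cdot\n>|v| .
\]
For $\xi\in\R^d$, the function $f(w)=e^{i\xi\cdot w}+e^{i\xi^*\cdot w}$ is a bounded eigenfunction of $T_t^b$, and hence so is $S_v^bf$. The even extension of $S_v^bf$ is therefore real-analytic on $\R^d$. It equals $J_\xi(v)e^{i\xi\cdot w}+J_{\xi^*}(v)e^{i\xi^*\cdot w}$ for $w\cdot\n>|v|$, and so for all $w$. Evenness gives $J_\xi(v)=J_{\xi^*}(v)$ for all real $\xi$. Thus $v^*\in Wv$ for all $v\in\Gamma$, which means that the reflection belongs to $W$. Hence $\n$ takes only finitely many values.

\emph{Step 2: the boundary lies in mirrors.} Fix one of these values, and let $\Sigma$ be the set of points of $\partial\Omega\cap\mathcal N$ with normal $\n$. By the weak Neumann condition and Green's formula, $\n\cdot\nabla J_\xi=0$ a.e.\ on $\Sigma$, for each $\xi\in\Xi$. At least one of the functions $\n\cdot\nabla J_\xi$ is not identically zero, because the $J_\xi$ separate the points of $U$.

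The zeros of a nonzero real-analytic function $h$ are covered by the sets $\{\partial^\alpha h=0,\ \nabla\partial^\alpha h\ne0\}$. So, up to a null set, $\Sigma$ is covered by countably many connected analytic hypersurfaces. Let $Y$ be one which meets $\Sigma$ in a set of positive surface measure. The tangent planes of $Y$ and $\partial\Omega$ agree a.e.\ on $Y\cap\Sigma$. By analyticity, $Y$ lies in a hyperplane $\Pi$ orthogonal to $\n$.

For every $\xi\in\Xi$, the function $\n\cdot\nabla J_\xi$ vanishes on a subset of $\Pi$ of positive measure, and hence on $\Pi$. The difference between $J_\xi$ and its reflection across $\Pi$ is then an analytic solution of $\Delta u=-(\xi\cdot\xi)u$ with zero Cauchy data on $\Pi$, so it vanishes. Thus $\Pi$ is a mirror of $G$.

We have shown that almost every point of $\partial\Omega\cap\mathcal N$ lies on a mirror. Since the union of the mirrors is closed, every point does.
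\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $E$ be the closure of a Lipschitz domain in a complete Riemannian manifold of dimension $d\ge1$, as in Subsection \ref{sub:setting}. The following are equivalent:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item There exists an FLTC for the reflected Brownian motion on $E$.
\item $E\cong\R^d/(\Lambda\rtimes W)$ for some finite group $W\subset\mathrm O(d)$ and some $W$-invariant discrete subgroup $\Lambda\subset\R^d$.
\end{enumerate}
Moreover, every FLTC is the orbit convolution \eqref{eq:orbit} for some identification as in (ii).
\end{theorem}

\begin{proof}
Proposition \ref{prop:suff} shows that (ii) implies (i). Assume (i) and keep the notation above.

The map $\overline D$ is a Riemannian isometry of $\Omega$ onto an open subset of $X_\reg$. Suppose this subset is proper. As $X_\reg$ is connected, there is a smooth path $c:[0,1]\to X_\reg$ with $c([0,1))\subset\overline D(\Omega)$ and $c(1)\notin\overline D(\Omega)$. Its preimage in $\Omega$ has finite length, so it converges to a point $b\in E$ with $\overline D(b)=c(1)$. Then $b\in\partial\Omega$, which contradicts Proposition \ref{prop:boundary}. Therefore $E\cong X$.

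By \eqref{eq:Dbar}, each exponential sum $J_\xi$ with $\xi\in\Xi$ is now bounded on $\R^d$, so $\Xi\subset\R^d$. If $\tau\in G$, then $J_\xi(\tau(0))=1$, which forces $e^{i\xi\cdot O\tau(0)}=1$ for all $O\in W$ and $\xi\in\Xi$. So the translation by $\tau(0)$ belongs to $G$. Hence $G=\Lambda\rtimes G_0$, where $\Lambda$ is the group of translations in $G$ and $G_0\supset W$ is the stabilizer of $0$.

Let $\tau\in G_0$, $u\in U$, and let $v$ be small. By \eqref{eq:J}, the measures $\sum_O\delta_{u+O\tau v}$ and $\sum_O\delta_{u+Ov}$ on $U$ have the same integrals against $\Theta$, so they are equal. Thus $\tau v\in Wv$ for all small $v$, and $\tau\in W$. This proves (ii).

Finally, by \eqref{eq:J} and \eqref{eq:Dbar}, the two sides of \eqref{eq:orbit} have the same integrals against $\Theta$, so they are equal.
\end{proof}

\begin{corollary}[Manifolds without boundary]\label{cor:closed}
The Brownian motion on a connected complete Riemannian manifold admits an FLTC if and only if the manifold is the Riemannian product of a Euclidean space and a flat torus (either factor may be a point). In that case every FLTC is the group convolution for some choice of origin.
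\end{corollary}

\begin{proof}
Here $X=X_\reg$, so the stabilizer $W$ of $0$ is trivial and $E\cong\R^d/\Lambda$.
\end{proof}

\begin{corollary}[Euclidean domains]\label{cor:euclid}
The reflected Brownian motion on a Lipschitz domain $\Omega\subset\R^d$, bounded or not, admits an FLTC if and only if $\Omega$ is a chamber of a discrete reflection group.
\end{corollary}

\begin{proof}
Sufficiency is Example \ref{ex:chamber}. For necessity, take $a$ as the origin, so that $D$ is the inclusion of $\Omega$. The connected open set $\Omega$ avoids the mirrors of $G$, and its boundary is contained in them by Proposition \ref{prop:boundary}. So it is a chamber of the group generated by the reflections in $G$.
\end{proof}

In the plane, the bounded domains which admit an FLTC are therefore the rectangles and the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$. The unbounded ones are the plane, the strips, the half-strips and the sectors of angle $\pi/k$, $k\in\mathbb N$. For $d\ge2$, no bounded domain of $\R^d$ with $\mathrm C^1$ boundary admits an FLTC. Since the spectrum of a flat torus is never simple, Corollaries \ref{cor:closed} and \ref{cor:euclid} contain \cite[Theorem 6.9]{SGY}.

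\begin{corollary}[Manifolds with $\mathrm C^1$ boundary]\label{cor:smooth}
Suppose that $\partial\Omega$ is nonempty and of class $\mathrm C^1$. An FLTC exists if and only if $E$ is isometric to one of
\[
A\times[0,\infty),\qquad A\times[0,\ell],\qquad (A\times[0,\ell])\big/\bigl((u,r)\sim(u+h,\ell-r)\bigr),
\]
where $A=\R^{d-1}/\Lambda_0$ for a discrete subgroup $\Lambda_0$, $\ell>0$, and $h\in A$ has order two.
\end{corollary}

\begin{proof}
Suppose an FLTC exists. The group $W$ is nontrivial because $X\neq X_\reg$. The volume density of $E$ at $a$ is $1/|W|$, and it must be $1$ or $\frac12$. So $|W|=2$ and $a\in\partial\Omega$. By Proposition \ref{prop:boundary}, $W$ is generated by a reflection, say in $\R^{d-1}\times\{0\}$.

Let $\Lambda_0=\Lambda\cap(\R^{d-1}\times\{0\})$. If $(h,\ell)\in\Lambda$, then $(2h,0)$ and $(0,2\ell)$ belong to $\Lambda$. So either $\Lambda=\Lambda_0$, or $\Lambda=\Lambda_0+\mathbb Z(h,\ell)$ with $\ell>0$ and $2h\in\Lambda_0$. The first case gives $A\times[0,\infty)$. The second gives $A\times[0,\ell/2]$ if $h\in\Lambda_0$, and the third space otherwise. Conversely, each of these groups $\Lambda$ is discrete and $W$-invariant.
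\end{proof}

Among compact surfaces with empty or $\mathrm C^1$ boundary, this leaves the flat tori, and the flat cylinders and M\"obius bands with geodesic boundary. The corollary also applies to the metrics $dx^2+\alpha(x)^2d\theta^2$ on $[0,\infty)\times\mathbb T$ studied in \cite{SGYcone}, when $\alpha$ is smooth and positive up to $x=0$. A single FLTC exists for such a metric only if $\alpha$ is constant.

\begin{remark}[Product formulas]
Let $E$ be compact, and let $\{\varphi_j\}$ be real or complex Neumann eigenfunctions with $\varphi_j(a)=1$ whose span is dense in $L^2(E,\m)$. Suppose that $\varphi_j(x)\varphi_j(y)=\nu_{x,y}(\varphi_j)$ for probability measures $\nu_{x,y}$ independent of $j$. This is the product-formula form of the hypergroup property of \cite{BakryHuet}. By (H1), the span is also dense in $\mathrm C(E)$. The $\nu_{x,y}$ are therefore unique and weakly continuous, and they define an FLTC, as in \cite[Proposition 3.3]{SGY}. So such a basis can exist only on the spaces in Theorem \ref{thm:main}.
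\end{remark}

\begin{remark}[Common maximizers]\label{rem:sphere}
On the unit sphere of $\R^3$, the functions $(x_3+ix_1\cos\alpha+ix_2\sin\alpha)^k$, $\alpha\in\R$, span the spherical harmonics of degree $k$. They have modulus at most $1$ and equal $1$ at the north pole. The sphere thus has the common maximizer property of \cite{SGY}, although by Corollary \ref{cor:closed} it has no FLTC.
\end{remark}

Two limitations of Theorem \ref{thm:main} should be noted. The proof uses the bounds \eqref{eq:gauss} at the identity element, so it does not cover domains with outward cusps. Nor does it cover diffusions with drift, for which products of Sturm-Liouville convolutions supply many further examples. The classification in these two settings is not addressed here.

\end{document}
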